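\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Linear syzygies and regularity]{Quadrics with Linear Syzygies and the Regularity of Rational Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Linear syzygies, property $N_p$, Castelnuovo--Mumford regularity, rational singularities, Koszul algebra}

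\begin{abstract}
We prove that an ideal of height $c$ generated by quadrics with linear syzygies needs at least $c^{6/5}/2$ generators. We deduce that a standard graded $\C$-algebra of codimension $e$, with rational singularities and defined by quadrics with linear syzygies, has regularity at most $(2e)^{5/6}$. For these algebras, this gives a negative answer to the question whether the regularity can grow linearly with the number of variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $S=k[x_1,\ldots,x_n]$, with the standard grading. In this paper an \emph{ideal} of $S$ is a homogeneous ideal generated in degrees at least $2$. Let $I$ be an ideal, let $R=S/I$, and put $\beta_{i,j}(R)=\dim_k\Tor^S_i(R,k)_j$. The \emph{codimension} of $R$ is the height of $I$, and the \emph{regularity} of $R$ is $\reg R=\max\{j-i : \beta_{i,j}(R)\ne0\}$.

Following Green and Lazarsfeld \cite{GL}, we say that $R$ satisfies $N_p$ if $\beta_{i,j}(R)=0$ whenever $1\le i\le p$ and $j\ne i+1$. We do not include normality in the definition. Thus $N_1$ says that $I$ is generated by quadrics, and $N_2$ says in addition that the syzygies of these quadrics are generated by linear ones.

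A complete intersection of $n$ quadrics has regularity $n$, but it has no linear syzygies. Constantinescu, Kahle and Varbaro \cite[Question 1.1]{CKV} record the following open problem: is there a sequence of algebras $R_n$ in $n$ variables, all satisfying $N_2$, for which $(\reg R_n)/n$ has a positive limit?

For square-free monomial ideals the answer is no, because Dao, Huneke and Schweig \cite{DHS} proved a bound that is logarithmic in $n$. For Koszul algebras satisfying $N_p$, Avramov, Conca and Iyengar \cite{ACI} proved $\reg R\le 2\lfloor \pd_SR/(p+1)\rfloor+1$, with some restrictions on the characteristic. They also observed that familiar Koszul algebras satisfying $N_p$, such as Veronese rings, have regularity of order $n^{1/p}$. Determinantal rings satisfying $N_2$ reach the order $n^{1/2}$. These examples have rational singularities. Even for rings with rational singularities, the general upper bounds we know of are linear in $n$.

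Our main theorem answers the question for such rings. It requires no Koszul hypothesis.

\begin{thm}\label{regIntro}
Let $k=\C$ and let $R$ have codimension $e$. If $R$ has rational singularities and satisfies $N_p$, then
$$\reg R\le (2e)^{(p+3)/(2p+2)}.$$
In particular, $N_2$ implies $\reg R\le (2e)^{5/6}$.
\end{thm}

The hypothesis on singularities holds for normal toric rings, for rings of invariants of reductive groups \cite{Bou}, and for cones over Schubert varieties \cite{KR}. We do not decide the question for arbitrary ideals, or for arbitrary Koszul algebras.

Theorem \ref{regIntro} rests on a lower bound for the number of quadrics, which holds for every ideal over every field.

\begin{thm}\label{quadIntro}
If $I$ has height $c$ and $S/I$ satisfies $N_p$, then
$$\dim_k I_2\ge \tfrac12\, c^{(2p+2)/(p+3)}.$$
\end{thm}

For fixed $p$, the earlier bounds known to us are linear in $c$. Han and Kwak \cite{HK} proved that a variety of codimension $c\ge p$ satisfying $N_p$ lies on at least $pc-\binom p2$ quadrics. Bounds for ideals primary to the maximal ideal were given by Eisenbud, Huneke and Ulrich \cite{EHU} and recently by Yang \cite{Yang}. For quadrics with linear syzygies, these results give $2c-1$.

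Section \ref{notation} fixes notation. In Section \ref{models} we attach to any algebra satisfying $N_p$ a free complex whose degrees grow as slowly as those in the resolution of a Koszul algebra satisfying $N_p$. In Section \ref{quadrics} we pair this complex with a supernatural sheaf of Eisenbud and Schreyer \cite{ES} and obtain Theorem \ref{quadIntro} as Corollary \ref{quadCor}. In Section \ref{lines} we apply the same estimate inside a tangent space, where a variety has few quadrics, and prove the following.

\begin{thm}\label{linesIntro}
Let $X$ be a projective variety of dimension $d$ and codimension $e$ over an algebraically closed field, whose homogeneous coordinate ring satisfies $N_p$. If some smooth point of $X$ lies on no line contained in $X$, then $e\ge\frac12 d^{(2p+2)/(p+3)}$.
\end{thm}

Theorem \ref{regIntro} is proved in Section \ref{rational} as Theorem \ref{regThm}. The last two sections contain examples concerning the hypotheses and the sharpness of the bounds.

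\section{Notation}\label{notation}

We write $\m=(x_1,\ldots,x_n)$, and $V(I)\subset\PP^{n-1}$ for the zero locus of $I$. Varieties are reduced and irreducible.

Complexes of graded modules have differentials that preserve the internal degree. An element of homological degree $i$ and internal degree $w$ has \emph{bidegree} $(i,w)$ and lies in \emph{row} $w-i$. A differential therefore raises the row by one.

The tensor algebra on a graded vector space $Y$ is denoted $T(Y)$. If $U$ is a connected, locally finite graded associative $k$-algebra, then $\Ext^{r,w}_U(k,k)$ is the component of its Yoneda algebra in cohomological degree $r$ and internal degree $w$. We do not assume that $U$ is generated in degree $1$.

Fix an integer $p\ge1$ for the rest of the paper. For $j\ge1$ and $c\ge 1$, put
$$\theta=\frac{2p+2}{p+3},\qquad \delta_j=j+1+\left\lfloor\frac{2(j-1)}{p+1}\right\rfloor,\qquad b_p(c)=\prod_{j=2}^c\frac{\delta_j}{\delta_j-2},$$
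and put $b_p(0)=0$. Both $\delta_j$ and $b_p(c)$ are strictly increasing. For $p=2$ and $c=1,\ldots,5$ the values of $b_p(c)$ are $1,3,5,7,28/3$.

\begin{lemma}\label{estimate}
For all $c\ge0$ we have $b_p(c)\ge c^\theta/2$.
\end{lemma}

\begin{proof}
Assume $c\ge1$. For $i\ge1$ we have $\delta_{i+1}-2\le 2i/\theta$. Since $1\le\theta<2$, the weighted arithmetic-geometric mean inequality gives
$$\frac{\delta_{i+1}}{\delta_{i+1}-2}\ge 1+\frac\theta i\ge\Bigl(1+\frac1i\Bigr)^{2-\theta}\Bigl(1+\frac2i\Bigr)^{\theta-1}.$$
Taking the product over $1\le i\le c-1$ yields
$$b_p(c)\ge c^{2-\theta}\Bigl(\frac{c(c+1)}2\Bigr)^{\theta-1}\ge \frac{c^\theta}2.\qedhere$$
\end{proof}

\section{Linear Models}\label{models}

Property $N_p$ alone puts no upper bound on the degrees of the $(p+1)$-st syzygies of $R$; see \cite{Ull}. In this section we replace the resolution of $R$ by a complex whose degrees are controlled at every step. The complex need not be acyclic, but it is exact away from $V(I)$.

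We begin with a standard estimate. The resolution used in its proof goes back to Gruenberg \cite{Gru}; for graded algebras see Govorov \cite{Gov}.

\begin{lemma}\label{extBound}
Let $U$ be a connected, locally finite graded $k$-algebra with $U_1=0$. Suppose $\Ext^{2,w}_U(k,k)=0$ for $w\le p+2$. If $r\ge1$ and $\Ext^{r,w}_U(k,k)\ne0$, then
$$w\ge 2+\frac{(r-1)(p+3)}2.$$
\end{lemma}

\begin{proof}
Write $U=T/\fa$, where $T$ is the tensor algebra on a minimal graded space of generators. The augmentation ideal $T_+$ lies in degrees at least $2$. The space $\Ext^2_U(k,k)$ is the graded dual of $\fa/(T_+\fa+\fa T_+)$, so $\fa$ lies in degrees at least $p+3$.

The inclusions $T\supset T_+\supset\fa\supset\fa T_+\supset\fa^2\supset\cdots$ induce an exact sequence
$$\cdots\to \fa^2/\fa^3\to \fa T_+/\fa^2T_+\to\fa/\fa^2\to T_+/\fa T_+\to T/\fa\to k\to0.$$
Every graded left ideal $N$ of $T$ is a free $T$-module, so $N/\fa N$ is a free $U$-module. The sequence is therefore a free resolution of $k$.

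The term of index $r=2a+1$ lies in degrees at least $a(p+3)+2$, which is the stated bound. The term of index $r=2a$ lies in degrees at least $a(p+3)$. This is at least the stated bound because $p+3\ge4$.
\end{proof}

We now carry out the usual process of killing cycles, using noncommuting variables and killing only the cycles in row $2$.

\begin{defn}\label{modelDef}
Let $I$ be generated by quadrics. We construct finite-dimensional vector spaces $Y_i$ of bidegree $(i,i+1)$, for $i\ge1$, and differential graded $S$-algebras
$$A(m)=S\otimes_kT(Y_1\oplus\cdots\oplus Y_m).$$
Let $Y_1$ be a copy of $I_2$, and let $\partial:Y_1\to S$ be the inclusion. Given $A(m)$, let $Y_{m+1}$ be a copy of the space of cycles of $A(m)$ of bidegree $(m,m+2)$, and let $\partial:Y_{m+1}\to A(m)$ be the inclusion. At each stage, extend $\partial$ to an $S$-linear derivation, with signs determined by the homological degree. Then $\partial^2$ is a derivation that vanishes on the generators, so $\partial^2=0$. We call $A=\bigcup_mA(m)$ the \emph{linear model} of $R$.
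\end{defn}

Put $Y=\bigoplus_iY_i$ and $\bar A=k\otimes_SA=T(Y)$. Each $A_i=A(i)_i$ is a finitely generated free $S$-module, and $H_0(A)=R$. Row $r$ of $A$ is spanned by the products of $r$ elements of $S_1\oplus Y$. In particular, row $r$ of $\bar A$ is $Y^{\otimes r}$.

\begin{lemma}\label{rowTwo}
Let $A$ be the linear model of $R$.
\begin{enumerate}
\item The ideal $I$ annihilates $H(A)$.
\item For every $i$ there is an injection $H_i(\bar A)_{i+2}\to\Tor^S_i(R,k)_{i+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $q\in I_2$ equals $\partial y$ for some $y\in Y_1$. If $z$ is a cycle, then $qz=\partial(yz)$. This proves (1).

For (2), let $J$ be the kernel of the surjection $A\to R$. Thus $J_0=I$ and $J_i=A_i$ for $i\ge1$. The complex $J$ is zero in rows at most $0$. Its row $1$ is $Y$, on which $\partial$ is injective. By construction, every cycle in its row $2$ is a boundary. Hence $H(J)$ vanishes in rows at most $2$.

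Let $K$ be the Koszul complex on $x_1,\ldots,x_n$. The complex $K\otimes_SJ$ has a finite filtration whose quotients are direct sums of copies of $J$, shifted by bidegrees of the form $(a,a)$. Such shifts preserve rows, so $H(K\otimes_SJ)$ also vanishes in rows at most $2$. The long exact sequence of
$$0\to K\otimes_SJ\to K\otimes_SA\to K\otimes_SR\to0$$
shows that $H_i(K\otimes_SA)_{i+2}\to\Tor_i^S(R,k)_{i+2}$ is injective. Finally, $K\otimes_SA\to\bar A$ is a quasi-isomorphism, since $A$ is a bounded below complex of free modules.
\end{proof}

\begin{lemma}\label{cobar}
There is a connected, locally finite graded $k$-algebra $U$ with $U_1=0$ such that $H_{w-r}(\bar A)_w\cong\Ext_U^{r,w}(k,k)$ for all $r$ and $w$.
\end{lemma}

\begin{proof}
The differential of $\bar A$ raises the row by one, so it maps $Y$ to $Y\otimes Y$. Write $|y|$ for the internal degree of a homogeneous $y\in Y$. Its homological degree is $|y|-1$. Define $\Delta:Y\to Y\otimes Y$ by
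$$\Delta y=\sum y'\otimes y''\qquad\text{when}\qquad \partial y=\sum(-1)^{|y'|}y'\otimes y''\ \text{ in }\bar A.$$
In $\partial(y_1\otimes\cdots\otimes y_r)$, the term in which $y_s$ is replaced by $y_s'\otimes y_s''$ carries the sign with exponent
$$|y_1|+\cdots+|y_{s-1}|+|y_s'|-(s-1).$$
Rescale each tensor $y_1\otimes\cdots\otimes y_r$ by the sign with exponent $\sum_s(r-s)|y_s|$. Replacing $y_s$ by $y_s'\otimes y_s''$ increases this exponent by $|y_1|+\cdots+|y_{s-1}|+|y_s'|$. After rescaling, the differential on $Y^{\otimes r}$ is therefore
$$\sum_{s=1}^r(-1)^{s-1}\,1^{\otimes (s-1)}\otimes\Delta\otimes1^{\otimes (r-s)}.$$

The square of this differential vanishes on $Y$, which says that $\Delta$ is coassociative. Let $U_0=k$, $U_1=0$ and $U_w=(Y_{w-1})^*$ for $w\ge2$, with the product dual to $\Delta$. Then $\bar A$ is the graded dual of the reduced bar complex of $U$, and the result follows.
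\end{proof}

\begin{prop}\label{complex}
If $R$ satisfies $N_p$, there is a complex
$$G:\qquad\cdots\to G_2\to G_1\to G_0=S$$
of finitely generated graded free $S$-modules with the following properties.
\begin{enumerate}
\item $G_1$ is generated in degree $2$, and its image in $S$ is $I$.
\item The ideal $I$ annihilates $H(G)$.
\item For every $j\ge1$, the module $G_j$ is generated in degrees at most $\delta_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Like any bounded below complex of finitely generated graded free modules, the linear model $A$ is the direct sum of a contractible complex and a complex $G$ with $\partial G\subset\m G$. We have $H(G)\cong H(A)$ and $k\otimes_SG_j\cong H_j(\bar A)$. Since $H_0(\bar A)=k$, $H_1(\bar A)=Y_1$ and $H_0(A)=R$, we obtain $G_0=S$ and (1). Statement (2) is Lemma \ref{rowTwo}(1).

Let $U$ be the algebra of Lemma \ref{cobar}. By Lemma \ref{rowTwo}(2) and $N_p$, we have $\Ext_U^{2,w}(k,k)=0$ for $w\le p+2$. Suppose that $j\ge1$ and that $G_j$ has a minimal generator of degree $w=j+r$. Then $r\ge1$ and $\Ext^{r,w}_U(k,k)\ne0$. Lemma \ref{extBound} gives
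$$j-1=w-r-1\ge\frac{(r-1)(p+1)}2.$$
Hence $r\le1+\lfloor2(j-1)/(p+1)\rfloor$, that is, $w\le\delta_j$.
\end{proof}

\begin{rmk}
For the minimal resolution of a Koszul algebra, a degree bound with the same slope $(p+3)/(p+1)$ is due to Avramov, Conca and Iyengar \cite{ACI}. Proposition \ref{complex} keeps this slope without the Koszul hypothesis, at the cost of acyclicity.
\end{rmk}

\section{The Number of Quadrics}\label{quadrics}

In this section $k$ is algebraically closed unless we say otherwise. If $\Lambda\subset\PP^{n-1}$ is a linear subspace, $I_2|_\Lambda$ denotes the image of $I_2$ in $H^0(\Lambda,\OO(2))$.

Let $\Lambda$ have dimension $c-1\ge0$, and identify it with the projective space of binary forms of degree $c-1$. Let $Z=(\PP^1)^{c-1}$, with the factors indexed by $2,\ldots,c$. Multiplication of linear forms is a morphism $\pi:Z\to\Lambda$ with $\pi^*\OO(1)=\OO(1,\ldots,1)$. Put
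$$\E=\OO(\delta_2-1,\ldots,\delta_c-1)\qquad\text{and}\qquad\E(-w)=\E\otimes\pi^*\OO(-w).$$
The direct image $\pi_*\E$ is one of the supernatural sheaves constructed in \cite{ES}. Pairing such sheaves with free complexes is the basic device of Boij--S\"oderberg theory; for complexes that are not resolutions, see Eisenbud and Erman \cite{EE}. We give the argument we need in full.

\begin{lemma}\label{super}
We have $h^0(\E)=\prod_{j=2}^c\delta_j$ and $h^0(\E(-2))=\prod_{j=2}^c(\delta_j-2)$. If $j\ge2$ and $w\le\delta_j$, then $H^{j-1}(Z,\E(-w))=0$.
\end{lemma}

\begin{proof}
The first statement follows from the K\"unneth formula. For $j>c$, the vanishing holds because $\dim Z=c-1$. Suppose $j\le c$. The group $H^1(\PP^1,\OO(\delta_i-1-w))$ is nonzero only if $\delta_i<w$, which forces $i<j$. So at most $j-2$ factors have nonzero $H^1$, and the K\"unneth formula gives the vanishing.
\end{proof}

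\begin{thm}\label{quadThm}
Suppose $R$ satisfies $N_p$. If $\Lambda$ is a linear subspace of dimension $c-1$ disjoint from $V(I)$, then $\dim_kI_2|_\Lambda\ge b_p(c)$.
\end{thm}

\begin{proof}
Let $G$ be the complex of Proposition \ref{complex}. On the complement of $V(I)$, its sheafification is an exact complex of vector bundles which is bounded on the right. It is therefore locally split, and its pullback to $Z$ is exact. Tensoring the pullback with $\E$ gives an exact complex
$$\cdots\to\G_2\to\G_1\to\E\to0,$$
in which $\G_j$ is a direct sum of line bundles $\E(-w)$ with $w\le\delta_j$. By Lemma \ref{super}, $H^{j-1}(\G_j)=0$ for all $j\ge2$.

Let $\mathcal K_j$ be the kernel of the differential on $\G_j$. For $j\ge2$, the exact sequence $0\to\mathcal K_j\to\G_j\to\mathcal K_{j-1}\to0$ gives an injection $H^{j-1}(\mathcal K_{j-1})\to H^j(\mathcal K_j)$. Since $H^c(\mathcal K_c)=0$, we conclude that $H^1(\mathcal K_1)=0$. Thus $H^0(\G_1)\to H^0(\E)$ is surjective.

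By Proposition \ref{complex}(1), this map is given by quadrics in $I$. Hence the multiplication map
$$I_2|_\Lambda\otimes H^0(\E(-2))\to H^0(\E)$$
is surjective. The result follows by comparing dimensions.
\end{proof}

\begin{cor}\label{quadCor}
Let $k$ be any field. If $I$ has height $c$ and $S/I$ satisfies $N_p$, then $\dim_kI_2\ge b_p(c)\ge c^\theta/2$.
\end{cor}

\begin{proof}
We may assume $c\ge1$. Extending the field changes neither the height nor the Betti numbers, so we may also assume that $k$ is algebraically closed. A general linear subspace of dimension $c-1$ is then disjoint from $V(I)$. Apply Theorem \ref{quadThm} and Lemma \ref{estimate}.
\end{proof}

\section{Lines Through a Smooth Point}\label{lines}

Let $k$ be algebraically closed and let $I$ be a prime ideal generated by quadrics. Let $X=\Proj R$ have dimension $d\ge0$ and codimension $e$. For a smooth point $x\in X$, let $T_x\cong\PP^d$ be the embedded tangent space, and put
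$$c(x)=d-\dim(X\cap T_x).$$

The next lemma is a classical fact about the second fundamental form \cite{GH}. Ionescu and Russo \cite{IR} used it to prove Hartshorne's conjecture for quadratic manifolds.

\begin{lemma}\label{tangent}
Let $x$ be a smooth point of $X$. Then $\dim_kI_2|_{T_x}\le e$, and $X\cap T_x$ is the union of $x$ and the lines in $X$ through $x$.
\end{lemma}

\begin{proof}
Choose coordinates $t,y_1,\ldots,y_d,z_1,\ldots,z_e$ such that $x=(1:0:\cdots:0)$ and $T_x=\{z=0\}$. Every $q\in I_2$ has the form
$$q=t\,\ell(z)+q'(y,z),$$
with $\ell$ linear and $q'$ quadratic. Its restriction to $T_x$ is $q'(y,0)$.

Work in the chart $t=1$. The associated graded ring of $\OO_{X,x}$ is the polynomial ring $k[y]$, and the $z_i$ lie in the square of the maximal ideal. If $\ell=0$, then $q'(y,z)$ is zero in $\OO_{X,x}$, and so $q'(y,0)=0$. Thus the restriction of $q$ depends only on $\ell$, which ranges over a space of dimension at most $e$.

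The restricted quadrics do not involve $t$, so $X\cap T_x$ is a cone with vertex $x$. Conversely, every line in $X$ through $x$ lies in $T_x$.
\end{proof}

\begin{thm}\label{linesThm}
If $R$ satisfies $N_p$, then $b_p(c(x))\le e$ for every smooth point $x\in X$. In particular, $c(x)\le(2e)^{1/\theta}$.
\end{thm}

\begin{proof}
We may assume $c(x)\ge1$. Since $X\cap T_x$ has codimension $c(x)$ in $T_x$, there is a linear subspace $\Lambda\subset T_x$ of dimension $c(x)-1$ disjoint from $X$. By Theorem \ref{quadThm} and Lemma \ref{tangent},
$$b_p(c(x))\le\dim_kI_2|_\Lambda\le\dim_kI_2|_{T_x}\le e.$$
The second statement follows from Lemma \ref{estimate}.
\end{proof}

If $x$ lies on no line in $X$, then $c(x)=d$. This proves Theorem \ref{linesIntro}.

\section{Rational Singularities}\label{rational}

We keep the notation of Section \ref{lines} and assume $k=\C$. Let $c$ be the largest value of $c(x)$ at a smooth point of $X$. Let $\rho:\widetilde X\to X$ be a projective resolution of singularities that is an isomorphism over the smooth locus, and let $L=\rho^*\OO_X(1)$.

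We use the following fact \cite[Theorem II.3.11]{Kol}. There is a countable union $\Sigma$ of proper closed subsets of $\widetilde X$ such that $f^*T_{\widetilde X}$ is globally generated for every morphism $f:\PP^1\to\widetilde X$ whose image is not contained in $\Sigma$. The next lemma is a standard application of it.

\begin{lemma}\label{forms}
With this notation:
\begin{enumerate}
\item $H^0(\widetilde X,\Omega^i_{\widetilde X})=0$ for $i>c$.
\item $H^0(\widetilde X,\omega_{\widetilde X}\otimes L^m)=0$ for $1\le m\le d-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are trivial if $c=d$, so assume $c<d$. Suppose $\sigma$ is a nonzero section of one of the bundles in question. Identify the smooth locus of $X$ with its preimage in $\widetilde X$, and choose a point $x\notin\Sigma$ in it with $\sigma(x)\ne0$.

By Lemma \ref{tangent}, $X\cap T_x$ is a cone with vertex $x$ and dimension at least $d-c\ge1$. Intersect it with a hyperplane not containing $x$. In the intersection, choose a smooth, locally closed subvariety $B$ of dimension at least $d-c-1$ that lies in an affine coordinate chart. Parametrizing the lines from $x$ to the points of $B$ gives a morphism $\PP^1\times B\to X$. It sends $\{0\}\times B$ to $x$ and is injective elsewhere.

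The induced rational map $\PP^1\times B\dashrightarrow\widetilde X$ is defined outside a closed set of codimension at least $2$. After shrinking $B$, it is a morphism $F$. Its image has dimension at least $d-c$. By generic smoothness, there is a point $(u,b)$ with $u\ne0$ at which $dF$ has rank at least $d-c$. Let $f=F(-,b)$. Since $f(0)=x\notin\Sigma$,
$$f^*T_{\widetilde X}\cong\OO(a_1)\oplus\cdots\oplus\OO(a_d)\qquad\text{with all }a_i\ge0.$$

Every tangent vector to $B$ at $b$ determines a section of $f^*T_{\widetilde X}$ vanishing at $0$. So does a vector field on $\PP^1$ that vanishes at $0$ and not at $u$. The values of these sections at $u$ span the image of $dF$ at $(u,b)$. Hence at least $d-c$ of the $a_i$ are positive. Moreover $df:\OO(2)\to f^*T_{\widetilde X}$ is nonzero, so some $a_i\ge2$. Therefore $\sum a_i\ge d-c+1$.

At most $c$ of the $a_i$ are zero, so for $i>c$ the bundle $f^*\Omega^i_{\widetilde X}$ is a sum of line bundles of negative degree. Since $f^*L=\OO(1)$, the line bundle $f^*(\omega_{\widetilde X}\otimes L^m)$ has degree $m-\sum a_i$, which is negative for $m\le d-c$. In either case $\sigma$ vanishes along the image of $f$. This contradicts $\sigma(x)\ne0$.
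\end{proof}

Recall that $X$ has \emph{rational singularities} if $\rho_*\OO_{\widetilde X}=\OO_X$ and the higher direct images of $\OO_{\widetilde X}$ vanish. We say that $R$ has rational singularities if the same holds for a resolution of $\Spec R$.

\begin{prop}\label{regProp}
Suppose that $X$ has rational singularities and that $H^i_\m(R)_j=0$ for all $i$ and all $j>0$. Then $\reg R\le c+1$. If also $H^i_\m(R)_0=0$ for all $i$, then $\reg R\le c$.
\end{prop}

\begin{proof}
If $d=0$, then $R$ is a polynomial ring, so assume $d\ge1$. We use the formula
$$\reg R=\max\{i+j : H^i_\m(R)_j\ne0\}.$$
Since $R$ is a domain, $H^0_\m(R)=0$. The space $H^1_\m(R)_j$ is the cokernel of $R_j\to H^0(X,\OO_X(j))$, which is zero for $j\le0$. So $H^1_\m(R)=0$. For $i\ge1$, the hypothesis on the singularities gives
$$H^{i+1}_\m(R)_j\cong H^i(X,\OO_X(j))\cong H^i(\widetilde X,L^j).$$
Suppose this space is nonzero. Then $j\le0$.

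If $j=0$, Hodge symmetry and Lemma \ref{forms}(1) give $i\le c$. Hence $i+1+j\le c+1$. Under the additional hypothesis this case does not occur.

If $j=-m<0$, then $i=d$ by the Kawamata--Viehweg vanishing theorem \cite[Theorem 4.3.1]{Laz}, because $L$ is nef and big. By Serre duality, $H^0(\widetilde X,\omega_{\widetilde X}\otimes L^m)\ne0$. Lemma \ref{forms}(2) gives $m\ge d-c+1$. Hence $i+1+j=d+1-m\le c$.
\end{proof}

We can now prove Theorem \ref{regIntro} in a slightly sharper form.

\begin{thm}\label{regThm}
Let $k=\C$ and let $R$ have codimension $e$. If $R$ has rational singularities and satisfies $N_p$, then $b_p(\reg R)\le e$. In particular,
$$\reg R\le(2e)^{(p+3)/(2p+2)}.$$
\end{thm}

\begin{proof}
We may assume $R\ne\C$. The ring $R$ is normal and connected graded, so it is a domain. By a theorem of Flenner \cite{Fle} and Watanabe \cite{Wat}, a positively graded $\C$-algebra with rational singularities is Cohen--Macaulay and has negative $a$-invariant. Thus $H^i_\m(R)_j=0$ for all $i$ and all $j\ge0$.

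The punctured spectrum of $R$ is a Zariski locally trivial $\C^*$-bundle over $X$, so $X$ has rational singularities. Proposition \ref{regProp} gives $\reg R\le c$, and Theorem \ref{linesThm} gives $b_p(c)\le e$. Since $b_p$ is increasing, $b_p(\reg R)\le e$. The last statement follows from Lemma \ref{estimate}.
\end{proof}

The same argument tolerates a worse singularity at the vertex of the cone.

\begin{cor}\label{vertex}
Let $R$ be a standard graded domain over $\C$, of codimension $e$, satisfying $N_p$. If $\Proj R$ has rational singularities and the local cohomology of $R$ vanishes in positive degrees, then $\reg R\le1+(2e)^{(p+3)/(2p+2)}$.
\end{cor}

\begin{proof}
Combine Proposition \ref{regProp} with Theorem \ref{linesThm}.
\end{proof}

By Kodaira vanishing, the last two hypotheses of Corollary \ref{vertex} hold for every projectively normal embedding of a smooth variety with nef anticanonical bundle. This includes Calabi--Yau and abelian varieties. The ring $R$ need not be Cohen--Macaulay.

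\section{Examples}\label{examples}

In the remaining sections $k=\C$. We first note that generation by quadrics does not suffice in Theorem \ref{regThm}, even for Koszul algebras.

\begin{example}
Let $I$ be generated by $e$ general quadrics in $2e+1$ variables. Then $R$ is a Koszul complete intersection. It is the cone over a smooth Fano variety, so it has rational singularities. Its regularity is $e$. Since $b_1(c)=c$, equality holds in Theorem \ref{regThm} for $p=1$.
\end{example}

In Corollary \ref{quadCor} it is not enough for the linear syzygies to generate the sheaf of syzygies.

\begin{example}
Let $f=x_1+x_2t+\cdots+x_ct^{c-1}$, and let $I\subset\C[x_1,\ldots,x_c]$ be generated by the $2c-1$ coefficients of $h=f^2$. This ideal has height $c$. The coefficients of the identity $fh'-2f'h=0$ are linear syzygies. For a fixed nonzero $f$, the only polynomials $h$ satisfying this identity are the scalar multiples of $f^2$. So the linear syzygies have rank $2c-2$ at every point of $\PP^{c-1}$, and they generate the sheaf of syzygies.

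For $p=2$ we have $\delta_j\le2j-1$ when $j\ge2$, so $\delta_j/(\delta_j-2)\ge(2j-1)/(2j-3)$. Since $b_2(5)>9$, it follows that $b_2(c)>2c-1$ for all $c\ge5$. Thus the conclusion of Corollary \ref{quadCor} fails for these ideals, and they do not satisfy $N_2$.
\end{example}

The bounds in terms of $b_2$ are attained in small codimension.

\begin{example}
The cone over the Grassmannian $G(2,5)\subset\PP^9$ has rational singularities and the resolution
$$0\to S(-5)\to S(-3)^5\to S(-2)^5\to S.$$
It has codimension $3$, regularity $2$ and five quadrics. Here $b_2(2)=3$ and $b_2(3)=5$.

The cone over the spinor tenfold in $\PP^{15}$ also has rational singularities. It has the Betti numbers of a general canonical curve of genus $7$ (see \cite{Muk,Sch}):
$$0\to S(-8)\to S(-6)^{10}\to S(-5)^{16}\to S(-3)^{16}\to S(-2)^{10}\to S.$$
It has codimension $5$, regularity $3$ and ten quadrics. Here $b_2(3)=5$ and $\lceil b_2(5)\rceil=10$.

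In both cases $b_2(\reg R)=e$, and the number of quadrics is the least that Corollary \ref{quadCor} allows.
\end{example}

\section{Segre and Veronese Rings}\label{families}

Let $r_p(e)$ be the largest regularity of a standard graded $\C$-algebra that has rational singularities, satisfies $N_p$ and has codimension at most $e$. Two classical families give lower bounds for $r_p(e)$; compare \cite[Section 6]{ACI}.

The Segre ring of $\PP^s\times\PP^s$ is a normal toric ring of codimension $s^2$ and regularity $s$. It satisfies $N_3$, by Lascoux's resolution \cite[Section 6.1]{Wey}. Together with Theorem \ref{regThm}, this gives
$$\lfloor e^{1/2}\rfloor\le r_2(e)\le(2e)^{5/6}\qquad\text{and}\qquad\lfloor e^{1/2}\rfloor\le r_3(e)\le(2e)^{3/4}.$$

For $p\ge2$, the $p$-th Veronese ring of $\PP^d$ satisfies $N_p$ by a theorem of Green \cite{Gre}. It has $\binom{d+p}p$ generators and regularity $d+1-\lceil(d+1)/p\rceil$. So $r_p(e)$ grows at least like a constant times $e^{1/p}$.

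For every $p\ge2$, then, $r_p(e)$ grows at least like a positive power of $e$ and at most like a power of $e$ with exponent less than $1$. We do not know the exact exponent for any $p\ge2$. Our argument needs a tangent space of dimension comparable to the regularity, and we do not know whether Artinian Koszul algebras satisfying $N_2$ obey a sublinear bound.

\end{document}
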